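\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\Cy}{\mathbf{S}(2)}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title[Partition properties of the dense local order]{Partition properties of the dense local order without Milliken's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Laflamme, Nguyen Van Th\'e and Sauer on the big Ramsey degrees of the dense local order and of the rationals with a dense partition. The theorems of Halpern--L\"auchli, Milliken and Devlin are not used. They are replaced by the pigeonhole principle and one estimate based on the Cauchy--Schwarz inequality.
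\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the partition calculus of one tournament, the \emph{dense local order} $\Cy$. Its vertices are the points of the complex unit circle with rational argument, and $x\to y$ when $\operatorname{Im}(y/x)>0$. By the work of Woodrow \cite{W} and Lachlan \cite{L}, it is one of the three countably infinite homogeneous tournaments, the others being the rationals and the random tournament.

Write $\m Z\longrightarrow(\m Y)^{\m X}_{k,l}$ if, for every $k$-coloring of the copies of $\m X$ in $\m Z$, some copy of $\m Y$ in $\m Z$ carries at most $l$ colors. Let $\C$ be the class of nonempty finite tournaments that embed in $\Cy$. The \emph{Ramsey degree} $t_\C(\m X)$ of $\m X\in\C$ is the least $l$ such that for all $k$ and all $\m Y\in\C$, some $\m Z\in\C$ satisfies this relation. The \emph{big Ramsey degree} $T_\C(\m X)$ is the least $l$ such that $\Cy\longrightarrow(\Cy)^{\m X}_{k,l}$ for all $k$. Put
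\[\tau_m=\tan^{(2m-1)}(0).\]
Devlin \cite{D} proved that $\tau_m$ is the big Ramsey degree of the $m$-element chain in $\Q$. Laflamme, Nguyen Van Th\'e and Sauer \cite{LNS} obtained the following results for $\Cy$, the second being their main theorem.

\begin{thm}\label{thm:small}
If $\m X\in\C$, then $t_\C(\m X)=2|\m X|/|\Aut(\m X)|$.
\end{thm}

\begin{thm}\label{thm:big}
If $\m X\in\C$, then $T_\C(\m X)=t_\C(\m X)\,\tau_{|\m X|}$.
\end{thm}

The hard part of Theorem \ref{thm:big} is a statement about another structure. Let $\Q_n$ be the ordered set of rationals with a partition into $n$ numbered dense parts; by back and forth, it is unique up to isomorphism. Let $\p_n$ be the class of its nonempty finite substructures. A member of $\p_n$ is determined by its \emph{word}, which lists the parts of its points in increasing order, and every word occurs. Big Ramsey degrees in $\p_n$ are defined with $\Q_n$ in place of $\Cy$.

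\begin{thm}[\cite{LNS}]\label{thm:Qn}
For every $n\geq1$, the big Ramsey degree of $\m X\in\p_n$ is $\tau_{|\m X|}$.
\end{thm}

The proof in \cite{LNS} combines Devlin's analysis of embedding types with a colored version of Milliken's theorem \cite{Mi}, which rests in turn on the Halpern--L\"auchli theorem \cite{HL}. Already for $n=1$, the short proofs of Vuksanovic \cite{V} and Todorcevic \cite{T} start from Milliken's theorems. Coulson, Dobrinen and Patel \cite{CDP} treat $\Q_n$ by forcing on coding trees. Recently, Todorcevic and Unger \cite{TU} replaced forcing, in the case of the rationals, by a pigeonhole principle for skew trees, which they derive from the Halpern--L\"auchli theorem. Ma\v{s}ulovi\'c \cite{Ma} deduced a form of the related theorem of Blass \cite{B}, without the sharp bound, from the dual Ramsey theorem.

The proof given here needs none of these theorems. It depends on two observations. First, the parts of $\Q_n$ can be assigned after the tree argument is over, so the trees need not be colored. Second, a strong subtree must split all the nodes of a level at once, whereas for our purpose it is enough to split one node at a time. Positive measure survives a single split, by the Cauchy--Schwarz inequality (Lemma \ref{lem:split}). The only Ramsey-type theorem quoted in the proofs of Theorems \ref{thm:small}--\ref{thm:Qn} is the finite Ramsey theorem, and it is needed only for $t_\C$.

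Several ingredients are borrowed. The link between $\Cy$ and $\Q_2$ appears in \cite{L,Ch}, and its use for Ramsey degrees comes from \cite{LNS}; see \cite{DB,HZ} for general transfer principles. Patterns are due to Blass, and Theorem \ref{thm:tree} below is a form of his theorem. Types and their persistence are due to Devlin, and their description by alternating permutations is in \cite{DLM}. Density arguments on trees go back to Bicker and Voigt \cite{BV}, and a density version of the full Halpern--L\"auchli theorem is proved, using that theorem, in \cite{DKK}. Lemma \ref{lem:split} combines two familiar devices, doubling a vertex as in \cite{E} and the energy increment. We have not found this route to Theorem \ref{thm:tree} in the literature.

Section \ref{sec:ext} describes the extensions of a tournament. Section \ref{sec:small} proves Theorem \ref{thm:small}, and Section \ref{sec:big} reduces Theorem \ref{thm:big} to Theorem \ref{thm:Qn}. Section \ref{sec:tree} contains the main new argument, from which Theorem \ref{thm:Qn} is deduced in Section \ref{sec:Qn}. Section \ref{sec:Mil}, which the rest of the paper does not use, shows that the colored Milliken theorem follows directly from the uncolored one.

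\section{Extensions of tournaments}\label{sec:ext}

An \emph{extension} of a tournament is a linear order $<$ on its vertices together with a function $\eps$ from the vertices to $\{\pm1\}$ such that
\[x\to y\iff \eps(x)=\eps(y)\qquad\text{whenever }x<y.\]
An extension determines the tournament and restricts to every subtournament. We regard the two signs as the two parts of $\Q_2$.

The tournament $\Cy$ has an extension isomorphic to $\Q_2$. Indeed, choose $\alpha$ such that the line through $0$ and $e^{i\alpha}$ misses $\Cy$, and write each vertex as $x=\eps(x)e^{i(\alpha+\theta(x))}$ with $0<\theta(x)<\pi$. No two vertices are antipodal, so $\theta$ is injective and induces a linear order. Both signs are dense in this order, and
\[\operatorname{Im}(y/x)=\eps(x)\eps(y)\sin(\theta(y)-\theta(x)).\]
We fix this extension and identify it with $\Q_2$. Then every copy of $\Q_2$ in it is a copy of $\Cy$, and every word determines a member of $\C$.

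\begin{lemma}\label{lem:compare}
Let $(<,\eps)$ be an extension of a finite or infinite tournament, and let $g$ be a function from its vertices to $\{\pm1\}$. There is an extension of the form $(<',g\eps)$ if and only if $g$ changes value at most once along $<$. In that case $<'$ is unique, and it agrees with $<$ on each set where $g$ is constant.
\end{lemma}

\begin{proof}
By the definition of an extension, $(<',g\eps)$ is one exactly when $<'$ is a linear order satisfying
\[x<'y\iff g(x)=g(y)\qquad\text{whenever }x<y.\]
If $x<y<z$ and $g(x)=g(z)\neq g(y)$, this forces the cycle $x<'z<'y<'x$. If there is no such triple, $g$ takes one value on an initial segment and the other on its complement. The condition then describes the linear order obtained by exchanging the two segments.
\end{proof}

For $\m X\in\C$, let $W(\m X)$ be the set of words of extensions of $\m X$. In a tournament with a given extension, the copies of $\m X$ are the subsets whose word belongs to $W(\m X)$.

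\begin{lemma}\label{lem:count}
$|W(\m X)|=2|\m X|/|\Aut(\m X)|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:compare}, $\m X$ has $2|\m X|$ extensions. The group $\Aut(\m X)$ acts freely on them, since finite linear orders are rigid. Two extensions have the same word exactly when they lie in the same orbit.
\end{proof}

\section{Ramsey degrees in $\C$}\label{sec:small}

Fix $\m X\in\C$, and put $m=|\m X|$ and $W=W(\m X)$. By Lemma \ref{lem:count}, Theorem \ref{thm:small} says that $t_\C(\m X)=|W|$.

\subsection{Upper bound}
Let $k$ be given, and let $\m Y\in\C$ have an extension with word $v_1\dots v_r$. Let $\m Z$ be the tournament determined by $\{1,\dots,N\}\times\{\pm1\}$, ordered lexicographically, with the second coordinate as sign. Given a $k$-coloring $\chi$ of the copies of $\m X$ in $\m Z$, color $\{i_1<\dots<i_m\}\subseteq\{1,\dots,N\}$ by the vector
\[\bigl(\chi(\{(i_1,w_1),\dots,(i_m,w_m)\})\bigr)_{w\in W}.\]
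If $N$ is large enough, Ramsey's theorem gives a homogeneous set $\{h_1<\dots<h_r\}$. The points $(h_j,v_j)$ form a copy of $\m Y$ in which the color of a copy of $\m X$ depends only on its word.

\subsection{Lower bound}
Let $\m Y$ be determined by an alternating word of length $4m$. By Lemma \ref{lem:compare}, every extension of $\m Y$ has $2m$ points with alternating signs, and so contains every word of length $m$. Given $\m Z\in\C$, fix an extension of it and color each copy of $\m X$ by its word. All $|W|$ colors appear in every copy of $\m Y$. This proves Theorem \ref{thm:small}.

\section{Big Ramsey degrees in $\C$}\label{sec:big}

We keep the notation of Section \ref{sec:small} and show, assuming Theorem \ref{thm:Qn}, that $T_\C(\m X)=|W|\tau_m$.

\subsection{Upper bound}
Given a finite coloring of the copies of $\m X$ in $\Cy$, apply Theorem \ref{thm:Qn} to each word of $W$ in turn, passing each time to a smaller copy of $\Q_2$. The last one is a copy of $\Cy$ with at most $|W|\tau_m$ colors.

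\subsection{Lower bound}

\begin{lemma}\label{lem:copy}
Every copy of $\Cy$ in $\Cy$ contains a copy of $\Q_2$.
\end{lemma}

\begin{proof}
Such a copy has an extension $(<,\eps)$ isomorphic to $\Q_2$. It also inherits an extension $(<',\eps')$ from the ambient $\Q_2$. By Lemma \ref{lem:compare}, there is a nonempty open interval for $<$ on which $\eps\eps'$ is constant and the two orders agree. This interval is isomorphic to $\Q_2$ under $(<,\eps)$, hence also under $(<',\eps')$.
\end{proof}

For each $w\in W$, Theorem \ref{thm:Qn} gives a finite coloring of the sets with word $w$ that takes at least $\tau_m$ values in every copy of $\Q_2$. Use disjoint sets of colors for different words. By Lemma \ref{lem:copy}, every copy of $\Cy$ carries at least $|W|\tau_m$ colors. This proves Theorem \ref{thm:big}.

\section{A partition theorem for the binary tree}\label{sec:tree}

Let $T=2^{<\omega}$ be the set of \emph{nodes} and $\Omega=2^\omega$ the set of \emph{branches}. We write $|s|$ for length, $\sqsubseteq$ for the prefix relation, $x|r$ for the prefix of length $r$, and $x\wedge y$ for the longest common prefix. The set of branches through $s$ is $[s]$. Branches and incomparable nodes are ordered lexicographically.

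An \emph{embedding} is a map $\psi:T\to T$ such that
\[\psi(s)i\sqsubseteq\psi(si)\quad(i=0,1),\qquad |s|<|t|\ \Rightarrow\ |\psi(s)|<|\psi(t)|.\]
It acts on branches by $\psi(x)=\bigcup_r\psi(x|r)$, and it preserves $\sqsubseteq$, $\wedge$ and the lexicographic order. A composition of embeddings is an embedding.

Let $B=\{x_0<\dots<x_d\}\subseteq\Omega$. Its \emph{splitting nodes} are $x_0\wedge x_1,\dots,x_{d-1}\wedge x_d$. We call $B$ \emph{skew} if they have distinct lengths. The permutation recording the relative order of these lengths is then the \emph{pattern} of $B$. Let $h(B)$ be the least $r$ for which the nodes $x_i|r$ are distinct. The \emph{trace} of $B$ is $\tr B=\{x|h(B):x\in B\}$.

\begin{thm}\label{thm:tree}
Let $c$ be a finite coloring of the finite subsets of $T$, and let $d\geq0$. There is an embedding $\psi$ such that, for skew sets $B$ of size $d+1$, the color $c(\tr\psi B)$ depends only on the pattern of $B$.
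\end{thm}

Suppose that $B$ is skew and $d\geq1$. Let $t=x_{p-1}\wedge x_p$ be its longest splitting node, and put $p(B)=p$ and $B^-=B\smallsetminus\{x_p\}$. The splitting nodes of $B^-$ are those of $B$ other than $t$. Hence $B^-$ is skew, $h(B^-)\leq|t|$, and the pattern of $B$ determines both $p(B)$ and the pattern of $B^-$. Embeddings preserve skewness and patterns, and $(\psi B)^-=\psi(B^-)$.

\begin{lemma}\label{lem:end}
For every such coloring $c$ there is an embedding $\psi$ such that, for skew sets $B$ of size at least $2$, the color $c(\tr\psi B)$ depends only on $p(B)$ and $\tr B^-$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:tree} from Lemma \ref{lem:end}]
We use induction on $d$. If $d=0$, all traces are equal. If $d\geq1$, Lemma \ref{lem:end} gives an embedding $\psi$ and finite colorings $c_1,\dots,c_d$ with $c(\tr\psi B)=c_{p(B)}(\tr B^-)$ for all skew $B$ of size $d+1$. The induction hypothesis, applied to the coloring $(c_1,\dots,c_d)$, gives an embedding $\varphi$. Then
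\[c(\tr\psi\varphi B)=c_{p(B)}(\tr\varphi(B^-))\]
depends only on the pattern of $B$.
\end{proof}

To prove Lemma \ref{lem:end}, let $\mu$ denote the coin-tossing measure on any finite power of $\Omega$. Call a sequence of measurable sets $(A_r)_{r\geq0}$ \emph{large} if $\mu(A_r)$ does not tend to $0$. The pigeonhole principle takes the following form: if the terms of a large sequence are cut into measurable pieces indexed by one finite set, then the pieces with some fixed index form a large sequence. The next lemma says that largeness also survives the doubling of a coordinate.

\begin{lemma}\label{lem:split}
Let $(A_r)$ be a large sequence of subsets of $\Omega\times\Omega^q$, where $q\geq0$. Suppose that membership in $A_r$ depends only on the first $r+1$ digits of each coordinate. Then there are $\ell$ and $(x^*,y^*)\in A_\ell$ such that, with $v=x^*|\ell$, the sets
\[H_r=\bigl\{(x_0,x_1,y)\in[v0]\times[v1]\times\textstyle\prod_{j}[y^*_j|(\ell+1)]:\ (x_0,y),(x_1,y)\in A_r\bigr\}\]
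form a large sequence.
\end{lemma}

\begin{proof}
Fix $r$ for the moment. Let $f_\ell(x,y)$ be the relative measure of $\{x':(x',y)\in A_r\}$ in $[x|\ell]$. Put $a_\ell=f_{\ell+1}$, and let $b_\ell(x,y)$ be the relative measure of the same set in the half of $[x|\ell]$ that does not contain $x$. Define
\[P(\ell,r)=\int_{A_\ell}a_\ell b_\ell\,d\mu.\]
The set $A_\ell$ is a finite disjoint union of boxes, each fixing the first $\ell+1$ digits of every coordinate. The integral of $a_\ell b_\ell$ over the box containing $(x^*,y^*)$ is $2^{\ell+1}\mu(H_r)$. So if the lemma fails, then for every $\ell$ we have $P(\ell,r)\to0$ as $r\to\infty$. Assume that this is the case.

We have $f_\ell=(a_\ell+b_\ell)/2$ and, in the $L^2$ norm, $\|a_\ell\|=\|b_\ell\|=\|f_{\ell+1}\|$. The parallelogram law gives
\begin{equation}\label{eq:energy}
\sum_{\ell}\|a_\ell-b_\ell\|^2=4\sum_{\ell}\bigl(\|f_{\ell+1}\|^2-\|f_\ell\|^2\bigr)\leq4.
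\end{equation}
Since $A_\ell$ is a union of boxes as above, $\int_{A_\ell}a_\ell\,d\mu=\mu(A_\ell\cap A_r)$. By Cauchy--Schwarz and the inequality $a^2\leq2ab+(a-b)^2$,
\begin{equation}\label{eq:CS}
\mu(A_\ell\cap A_r)^2\leq\int_{A_\ell}a_\ell^2\,d\mu\leq2P(\ell,r)+\|a_\ell-b_\ell\|^2.
\end{equation}

Now take $\delta>0$ with $\mu(A_r)\geq\delta$ for infinitely many $r$, and an integer $K>11\delta^{-4}$. Choose a set $L$ of $K$ such indices, in increasing order, so that $P(\ell,r)\leq1/(2K)$ whenever $\ell<r$ are in $L$. By \eqref{eq:energy} and \eqref{eq:CS}, for each $r\in L$ the sum of $\mu(A_\ell\cap A_r)^2$ over the $\ell<r$ in $L$ is at most $5$. Therefore
\[\sum_{\ell,r\in L}\mu(A_\ell\cap A_r)^2\leq 2\cdot5K+K=11K.\]
On the other hand, the mean of $\mu(A_\ell\cap A_r)$ over $L\times L$ is $\|K^{-1}\sum_{r\in L}1_{A_r}\|^2\geq\delta^2$. So the same sum is at least $K^2\delta^4>11K$, a contradiction.
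\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:end}]
We define $\psi$ on one node at a time, in order of increasing length. The \emph{front} $F$ is the set of minimal nodes not yet treated. It starts as $\{\emptyset\}$, and treating $t$ replaces $t$ by $t0$ and $t1$. Every branch passes through exactly one node of the front, and each level of $T$ is the front at some stage.

A \emph{pair} is $(s,E)$ with $s\in F$ and $E\subseteq F\smallsetminus\{s\}$. For $x\in\Omega^F$, put
\[c_r(x;s,E)=c\bigl(\{(x_s|r)0,\ (x_s|r)1\}\cup\{x_e|(r+1):e\in E\}\bigr).\]
At each stage we shall have nodes $u_e$ $(e\in F)$ of a common length $N$, and a color $\gamma(s,E)$ for each pair, such that the sets
\[A_r=\bigl\{x\in\textstyle\prod_{e\in F}[u_e]:\ c_r(x;s,E)=\gamma(s,E)\text{ for all pairs }(s,E)\bigr\}\qquad(r\geq N)\]
form a large sequence; for $r<N$ we set $A_r=\emptyset$. To begin, take $u_\emptyset=\emptyset$ and choose $\gamma$ by the pigeonhole principle.

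To treat $t\in F$, apply Lemma \ref{lem:split} with $t$ as the first coordinate. It gives $\ell\geq N$, a point $z\in A_\ell$ and a large sequence $(H_r)$. We view $H_r$ as a subset of $\Omega^{F'}$, where $F'$ is the new front. Put
\[\psi(t)=z_t|\ell,\qquad u'_{ti}=\psi(t)i\quad(i=0,1),\qquad u'_e=z_e|(\ell+1)\quad(e\in F\smallsetminus\{t\}).\]
Then $H_r\subseteq\prod_{e\in F'}[u'_e]$. Cut $H_r$ into pieces according to the values of $c_r(x;s,E)$ on all pairs of $F'$, and let $\gamma'$ be a list of values whose pieces form a large sequence. Thus $u'$ and $\gamma'$ meet the requirement for the next stage. They also have two further properties.
\begin{enumerate}
\item[(a)] If $E\subseteq F\smallsetminus\{t\}$, then $c(\{\psi(t)0,\psi(t)1\}\cup\{u'_e:e\in E\})=\gamma(t,E)$.
\item[(b)] If $(s,E)$ is a pair of $F'$ involving at most one of $t0$ and $t1$, then $\gamma'(s,E)=\gamma(\bar s,\bar E)$, where the bar replaces $t0$ or $t1$ by $t$.
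\end{enumerate}
Property (a) holds because $z\in A_\ell$. For (b), take a point of some $H_r$ with values $\gamma'$. Deleting either of its coordinates $t0$, $t1$ gives a point of $A_r$, and we may delete one that $(s,E)$ does not involve.

This defines $\psi$. While $e$ stays in the front, $u_e$ is only ever extended, and finally $u_e\sqsubseteq\psi(e)$. Also, the lengths $|\psi(t)|$ increase strictly from stage to stage. So $\psi$ is an embedding.

Let $B=\{x_0<\dots<x_d\}$ be skew, with longest splitting node $t=x_{p-1}\wedge x_p$, and let $h=h(B^-)\leq|t|$. From the stage at which the front is level $h$ onwards, the members of $B^-$ pass through distinct nodes of the front. These nodes form a pair $(s,E)$, where $s$ is the node on $x_{p-1}$. By (b), $\gamma(s,E)$ is the same at all these stages. At the first of them, $(s,E)$ is determined by $p$ and $\tr B^-$. At the stage when $t$ is treated, we have $s=t$. Since $\psi(t)$ is the longest splitting node of $\psi B$, at that stage
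\[\tr\psi B=\{\psi(t)0,\psi(t)1\}\cup\{u'_e:e\in E\}.\]
By (a), the color of this set is $\gamma(t,E)$.
\end{proof}

\section{Big Ramsey degrees in $\p_n$}\label{sec:Qn}

We now prove Theorem \ref{thm:Qn}. Fix $\m X\in\p_n$, with word $w=w_1\dots w_m$.

The nodes $s01$, where $s$ is a finite concatenation of blocks $00$ and $11$, form an antichain. It is ordered like $\Q$, since the members extending $s00$ precede $s01$ and those extending $s11$ follow it. Let $D$ be its image under an embedding that sends distinct nodes to nodes of distinct lengths; such an embedding is obtained by padding with zeros. Partition $D$ into $n$ dense parts, so that $D\cong\Q_n$.

If $A=\{a_1<\dots<a_m\}\subseteq D$, the $2m-1$ nodes
\begin{equation}\label{eq:type}
a_1,\ a_1\wedge a_2,\ a_2,\ \dots,\ a_{m-1}\wedge a_m,\ a_m
\end{equation}
are distinct and lie in the range of that embedding, so they have distinct lengths. The permutation $\pi$ recording the relative order of these lengths is the \emph{type} of $A$. It is \emph{alternating}: $\pi(1)>\pi(2)<\pi(3)>\dots<\pi(2m-1)$.

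There are $\tau_m$ alternating permutations of length $2m-1$ \cite{A}. Indeed, there is one for $m=1$, and for $m>1$, cutting at the least entry shows that their number obeys the recurrence
\[\tau_m=\sum_{i=1}^{m-1}\binom{2m-2}{2i-1}\tau_i\tau_{m-i}.\]
Leibniz's rule applied to $\tan'=1+\tan^2$ gives the same recurrence for the derivatives at $0$.

\subsection{Upper bound}
Realize $\Q_n$ on the rationals of $(0,1)$, and let $\chi$ be a finite coloring of the copies of $\m X$. For each node $s$ and each $i$, choose a point $\iota_i(s)$ of the $i$th part in the open dyadic interval coded by $s$. If $s<t$ are incomparable, then $\iota_i(s)<\iota_j(t)$ for all $i,j$.

Let $u_1<\dots<u_{2m}$ be nodes of equal length. If the nodes $u_{2j-1}\wedge u_{2j}$ are pairwise incomparable, put
\[c(\{u_1,\dots,u_{2m}\})=\chi\bigl(\{\iota_{w_j}(u_{2j-1}\wedge u_{2j}):1\leq j\leq m\}\bigr).\]
Give all other finite sets of nodes one fixed color, and let $\psi$ be given by Theorem \ref{thm:tree} with $d=2m-1$.

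For $A=\{a_1<\dots<a_m\}\subseteq D$, let $B$ consist of the $2m$ branches $a_j000\dots$ and $a_j100\dots$. Its splitting nodes are the nodes \eqref{eq:type}, so it is skew and its pattern is the type of $A$. Hence the color
\[\chi\bigl(\{\iota_{w_j}(\psi(a_j)):1\leq j\leq m\}\bigr)=c(\tr\psi B)\]
depends only on the type of $A$.

Finally, put $f(a)=\iota_i(\psi(a))$ for $a$ in the $i$th part of $D$. Then $f$ preserves the order and the parts, so $f(D)$ is a copy of $\Q_n$. The copies of $\m X$ in it are the sets $f(A)$ where $A$ has word $w$, and we have just seen that these take at most $\tau_m$ colors.

\subsection{Lower bound}
Color the copies of $\m X$ in $D$ by their types. Let $Y\subseteq D$ be a copy of $\Q_n$, and let $\pi$ be an alternating permutation of length $2m-1$. It suffices to find a subset of $Y$ with word $w$ and type $\pi$. By an \emph{interval} we mean a nonempty open interval of $Y$. Every interval $J$ has two properties.
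\begin{enumerate}
\item[(i)] It contains arbitrarily long nodes from each part.
\item[(ii)] There are arbitrarily long nodes $v$ for which $J$ contains intervals $J_0$ and $J_1$ whose members extend $v0$ and $v1$, respectively.
\end{enumerate}
Property (i) holds because each part meets $J$ in an infinite set. For (ii), given any length, choose $y<y'$ in $J$ with a common prefix of that length. All members of the interval $(y,y')$ share this prefix. Let $v$ be their longest common prefix. Those extending $v0$ form a nonempty initial segment of $(y,y')$, and those extending $v1$ a nonempty final segment. Each of these segments contains an interval.

We choose the nodes \eqref{eq:type} in the order prescribed by $\pi$, each longer than the previous one. Along the way we keep a partition of $\{1,\dots,m\}$ into blocks of consecutive integers, with an interval assigned to each block. At the start there is one block, with any interval.

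When the turn of $a_j\wedge a_{j+1}$ comes, apply (ii) to the interval of the block containing $j$ and $j+1$. Cut this block between $j$ and $j+1$, and assign $J_0$ and $J_1$ to its left and right pieces. Whatever is chosen later, $a_j\wedge a_{j+1}$ will equal $v$. When the turn of $a_j$ comes, its neighbors in \eqref{eq:type} have been treated, because $\pi$ is alternating. So $\{j\}$ is a block, and by (i) we can choose $a_j$ in its interval and in the part $w_j$.

The resulting set has word $w$ and type $\pi$. This completes the proof of Theorem \ref{thm:Qn}, and with it that of Theorem \ref{thm:big}.

\section{The colored version of Milliken's theorem}\label{sec:Mil}

For completeness we also give a short proof of the tree theorem of \cite{LNS}. Let $R$ be a rooted, finitely branching tree of height $\omega$ without maximal nodes. A \emph{strong subtree} is a rooted subset $U$ with two properties. Each level of $U$ lies in a level of $R$. For each $t\in U$ not on the last level of $U$, and each immediate successor $u$ of $t$ in $R$, exactly one node of the next level of $U$ is $\geq u$. Milliken's theorem \cite{Mi} states that for every finite coloring of the strong subtrees of a given finite height, there is an infinite strong subtree in which all of them have the same color.

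Label the levels of $R$ by a sequence $\Sigma$ in $\{1,\dots,n\}$ that takes every value infinitely often. Each strong subtree inherits a sequence of labels.

\begin{thm}[\cite{LNS}]
Let $\sigma$ be a finite sequence of labels, and let $\chi$ be a finite coloring of the strong subtrees labeled $\sigma$. There is a strong subtree labeled $\Sigma$ in which all strong subtrees labeled $\sigma$ have the same color.
\end{thm}

\begin{proof}
Cut the levels of $R$ into consecutive finite blocks, each containing every label. Let $R'$ be the tree formed by the first levels of the blocks. For $t\in R'$ and a label $i$, fix $\rho_i(t)\geq t$ on the first level labeled $i$ in the block of $t$. For each immediate successor $u$ of $\rho_i(t)$ in $R$, fix one immediate successor of $t$ in $R'$ that is $\geq u$. Call the nodes so fixed the \emph{$i$-directions} at $t$.

Let $U$ be a strong subtree of $R'$, and let $\kappa$ be a sequence of labels, one for each level of $U$. Keep the root of $U$. Above a kept node $t$ of level $j$, keep the nodes of the next level that lie in the $\kappa(j)$-directions at $t$. Then replace each kept node $t$ of level $j$ by $\rho_{\kappa(j)}(t)$. The result $U^\kappa$ is a strong subtree of $R$ labeled $\kappa$.

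Milliken's theorem gives an infinite strong subtree $S$ of $R'$ in which $U\mapsto\chi(U^\sigma)$ is constant. Let $V$ be a strong subtree of $S^\Sigma$ labeled $\sigma$. The nodes on its level $j$ have the form $\rho_{\sigma(j)}(t)$, with all the nodes $t$ on one level of $S$. Above such a $t$, the nodes that give the next level of $V$ lie one in each $\sigma(j)$-direction. Fill in all unused directions with nodes from the same levels of $S$. This yields a strong subtree $U$ of $S$ with $U^\sigma=V$. So $S^\Sigma$ is as required.
\end{proof}

\begin{thebibliography}{DKK13}

\bibitem[An81]{A}
D. Andr\'e, Sur les permutations altern\'ees, \emph{J. Math. Pures Appl.} (3), 7, 167--184, 1881.

\bibitem[BV83]{BV}
R. Bicker and B. Voigt, Density theorems for finitistic trees, \emph{Combinatorica}, 3, 305--313, 1983.

\bibitem[Bl81]{B}
A. Blass, A partition theorem for perfect sets, \emph{Proc. Amer. Math. Soc.}, 82, 271--277, 1981.

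\bibitem[Ch98]{Ch}
G. L. Cherlin, The classification of countable homogeneous directed graphs and countable homogeneous $n$-tournaments, \emph{Mem. Amer. Math. Soc.}, 131 (621), 1998.

\bibitem[CDP20]{CDP}
R. Coulson, N. Dobrinen and R. Patel, Fra\"iss\'e classes with simply characterized big Ramsey structures, arXiv:2010.02034, 2020.

\bibitem[DB20]{DB}
K. Dasilva Barbosa, A categorical notion of precompact expansions, arXiv:2002.11751, 2020.

\bibitem[De79]{D}
D. Devlin, Some partition theorems and ultrafilters on $\omega$, Ph.D. thesis, Dartmouth College, 1979.

\bibitem[DKK13]{DKK}
P. Dodos, V. Kanellopoulos and N. Karagiannis, A density version of the Halpern--L\"auchli theorem, \emph{Adv. Math.}, 244, 955--978, 2013.

\bibitem[DLM09]{DLM}
M. D\v{z}amonja, J. Larson and W. Mitchell, A partition theorem for a large dense linear order, \emph{Israel J. Math.}, 171, 237--284, 2009.

\bibitem[Er64]{E}
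P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.}, 2, 183--190, 1964.

\bibitem[HL66]{HL}
J. D. Halpern and H. L\"auchli, A partition theorem, \emph{Trans. Amer. Math. Soc.}, 124, 360--367, 1966.

\bibitem[HZ24]{HZ}
J. Hubi\v{c}ka and A. Zucker, A survey on big Ramsey structures, arXiv:2407.17958, 2024.

\bibitem[La84]{L}
A. H. Lachlan, Countable homogeneous tournaments, \emph{Trans. Amer. Math. Soc.}, 284, 431--461, 1984.

\bibitem[LNS10]{LNS}
C. Laflamme, L. Nguyen Van Th\'e and N. W. Sauer, Partition properties of the dense local order and a colored version of Milliken's theorem, \emph{Combinatorica}, 30, 83--104, 2010; arXiv:0710.2885.

\bibitem[Ma26]{Ma}
D. Ma\v{s}ulovi\'c, Big Ramsey combinatorics of the Cantor set and a simple proof of Blass' perfect set theorem, arXiv:2602.18836, 2026.

\bibitem[Mi79]{Mi}
K. Milliken, A Ramsey theorem for trees, \emph{J. Combin. Theory Ser. A}, 26, 215--237, 1979.

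\bibitem[To10]{T}
S. Todorcevic, \emph{Introduction to Ramsey spaces}, Annals of Mathematics Studies 174, Princeton University Press, 2010.

\bibitem[TU26]{TU}
S. Todorcevic and S. Unger, Ramsey theory for trees without amalgamation, arXiv:2612.00253, 2026.

\bibitem[Vu02]{V}
V. Vuksanovic, A proof of a partition theorem for $[\mathbb Q]^n$, \emph{Proc. Amer. Math. Soc.}, 130, 2857--2864, 2002.

\bibitem[Wo76]{W}
R. E. Woodrow, Theories with a finite set of countable models and a small language, Ph.D. thesis, Simon Fraser University, 1976.

\end{thebibliography}
\end{document}
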